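\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[USenglish]{babel}

\newcommand{\BS}{\mathbb{B}\Sigma}
\newcommand{\Vtwo}{\mathbf{V_2}}
\newcommand{\Synt}{\mathrm{Synt}}
\newcommand{\alp}{\mathrm{alph}}
\newcommand{\im}{\mathrm{im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist{itemsep=2pt,parsep=2pt,topsep=4pt}

\title{A Short Proof for Level Two of the Quantifier Alternation Hierarchy
over Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Membership problems for logic fragments over infinite words can often be
solved by combining algebra with topology. Kufleitner and Walter did this for
$\BS_2$, the Boolean combinations of first-order sentences with quantifier
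prefix $\exists^*\forall^*$. A regular language of finite and infinite words is
definable in $\BS_2$ if and only if its syntactic monoid meets the requirement
known from finite words and its linked pairs satisfy a condition coming from
the alphabetic topology. We give a short proof of this theorem. The
combinatorial core of the difficult direction is replaced by one chain of
inequalities in a finite ordered monoid, and the necessity of the topological
condition follows from the choice of one extremal word. Only textbook facts on
recognition by monoids are assumed.
\end{abstract}

\section{Introduction}

For many fragments of first-order logic, the syntactic monoid of a language of
finite words determines whether the language is definable. Over infinite words
the monoid may not suffice, since one also has to limit what the language can
say about behavior at infinity. Such limits are naturally expressed by a
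topology. For the alternation-free fragments this is the Cantor
topology~\cite{pp04,kl11}. For $\Sigma_2$ it is the finer \emph{alphabetic
topology} of Diekert and Kufleitner~\cite{dk11}, in which an open set may
restrict the letters used from some position on.

The next level is the Boolean closure $\BS_2$. Over finite words it corresponds
to a pseudovariety $\Vtwo$ of monoids, which Place and Zeitoun proved
decidable~\cite{pz14}; see~\cite{pz26} for a recent account. Kufleitner and
Walter~\cite[Theorem~11]{kw15} showed that a regular language of finite and
infinite words is in $\BS_2$ exactly if its syntactic monoid is in $\Vtwo$ and
its linked pairs satisfy a certain condition, called~(T) below.\footnote{All
statement numbers and comparisons refer to the arXiv version of~\cite{kw15}.}
They also showed that (T) describes the Boolean combinations of open
sets~\cite[Theorem~3]{kw15}. It follows that $\BS_2$ is decidable over infinite
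words. Pierron, Place and Zeitoun~\cite{ppz16} obtained decidability
independently, working with $\Sigma_2$-chains in $\omega$-semigroups and with
Ehrenfeucht--Fra\"iss\'e arguments.

The difficult direction of the characterization comes down to the following
task. Two words cannot be told apart by $\Sigma_2$-sentences up to some large
size, and $s,t$ are the images of long prefixes of these words in a finite
monoid. One has to show that $s$ and $t$ are right multiples of each other,
using only letters which occur infinitely often. In~\cite[Lemma~6 and
Proposition~7]{kw15} this is done by merging many monomials into one, choosing
nested prefixes of both words, and verifying an equivalence of finite words by
splitting monomials in two different ways.

Our observation is that it suffices to establish two \emph{inequalities}
$sx\le t$ and $ty\le s$, which are almost immediate. For a toy case, suppose
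that $1$ is the least element of the monoid, as it is for $\Sigma_1$. Then
$s\le sx\le t\le ty\le s$; this is the familiar reason why such monoids are
$\mathcal J$-trivial, cf.~\cite{st88}. For $\Sigma_2$ we only have the
inequality $e\le ere$ of Pin and Weil~\cite{pw97}, where $e$ is idempotent and
$r$ uses only letters of~$e$. But an infinite word supplies a suitable
idempotent with $se=s$, and so
\[
  s \;=\; se \;\le\; s\,e\,xy\,e \;=\; sx\,ye \;\le\; t\,ye \;\le\; se \;=\; s .
\]
Thus $s=tye$, and by symmetry the task is done.

The other direction also becomes shorter. An extremal choice replaces the
normal form and the iterative construction in~\cite[Theorem~3]{kw15}.
Membership in $\Vtwo$ is read off from the syntactic congruence, so that the
algebraic characterization of $\Sigma_2$ from~\cite{dk11}, which is invoked
in~\cite{kw15}, is not needed. We keep two ideas of Kufleitner and Walter:
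comparing two words by means of the monomials which contain a prefix of one of
them, and exchanging the periodic tail of a word inside an open set.

\section{Preliminaries}

Everything in this section is classical. We prove the two statements on
monomials in order to make clear that they conceal no difficulty.

\subsection*{Words}
We fix a finite alphabet $\Gamma$. For $A\subseteq\Gamma$ let
$A^\infty=A^*\cup A^\omega$. Languages are subsets of $\Gamma^\infty$, and a
language is \emph{regular} if its finite part is regular and its infinite part
is $\omega$-regular. The empty word is~$1$. The factors of an infinite product
$u_0u_1u_2\cdots$ may be empty; in particular $1^\omega=1$. With this
convention, all arguments below cover finite and infinite words at once. We
write $\alp(\alpha)$ for the set of letters of a word $\alpha$, and
$\im(\alpha)$ for the set of those with infinitely many occurrences.

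A family of languages \emph{separates} two words if one of its members contains
exactly one of them. A language $L$ is a Boolean combination of the members of
a finite family if and only if $\alpha\in L\Leftrightarrow\beta\in L$ holds
whenever the family does not separate $\alpha$ and~$\beta$.

\subsection*{First-Order logic}
Formulas speak about the positions of a word, using the predicates $x<y$ and
$\lambda(x)=a$ (``position $x$ carries the letter $a$''). A
$\Sigma_2$-sentence has the form
$\exists x_1\cdots\exists x_p\,\forall y_1\cdots\forall y_q\,\psi$ with $\psi$
quantifier-free, and $\BS_2$ consists of the Boolean combinations of such
sentences. A sentence \emph{defines} the set of its models in~$\Gamma^\infty$.

\subsection*{Monomials}
The languages $A_0^*a_1A_1^*\cdots a_nA_n^\infty$ with $n\ge0$,
$a_i\in\Gamma$ and $A_i\subseteq\Gamma$ are the \emph{monomials}. Those with
$n\le k$ are the \emph{$k$-monomials}; there are finitely many for each~$k$.
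The link to logic goes back to~\cite{tho82,pp86}; see~\cite{dk11}
for~$\Gamma^\infty$.

\begin{proposition}\label{prp:logic}
Every finite intersection of monomials is definable in $\Sigma_2$, and every
language definable in $\Sigma_2$ is a finite union of monomials.
\end{proposition}
\begin{proof}
To define a monomial, guess the positions of $a_1,\ldots,a_n$ and check all
other positions with one universal quantifier. For an intersection, make all
the guesses at once.

Conversely, let $\alpha$ satisfy
$\varphi=\exists x_1\cdots\exists x_p\,\forall y_1\cdots\forall y_q\,\psi$.
Choose witnesses, and tag the letter at the $j$-th witness with~$x_j$. For a
tagged word $w$, let $S(w)$ be its set of scattered subwords of length at most
$p+q$. This set determines whether $\forall y_1\cdots\forall y_q\,\psi$ holds,
and $S(wa)$ depends only on $S(w)$ and~$a$. As the tagged word $\alpha$ is read
from left to right, $S$ runs through values
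$S_0\subsetneq\cdots\subsetneq S_n$, where $n$ is bounded in terms of $\varphi$
and~$\Gamma$. Write $\alpha=w_0a_1w_1\cdots a_nw_n$, where the change from
$S_{i-1}$ to $S_i$ occurs at~$a_i$ and $w_n$ may be infinite. Every tag sits on
some $a_i$, and the letters of $A_i=\alp(w_i)$ leave $S_i$ unchanged. Hence
every word of $A_0^*a_1\cdots a_nA_n^\infty$, with the $a_i$ tagged as
in~$\alpha$, has the set $S_n$ and satisfies~$\varphi$. This monomial
contains~$\alpha$, and only finitely many monomials arise in this way.
\end{proof}

For $u,v\in\Gamma^*$ we write $u\preceq_k v$ if every $k$-monomial containing
$u$ also contains~$v$, and $u\equiv_k v$ if $u\preceq_k v\preceq_k u$.

\begin{lemma}\label{lem:product}
If $u_i\preceq_k v_i$ for all $i\ge0$, then every $k$-monomial containing
$u_0u_1\cdots$ also contains $v_0v_1\cdots$.
\end{lemma}
\begin{proof}
View $A_0^*a_1\cdots a_nA_n^\infty$ as an automaton with states $0,\ldots,n$,
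with loops at $j$ for the letters in $A_j$, and with an edge labeled $a_j$ from
$j-1$ to~$j$. The monomial consists of the labels of the paths which start in
$0$ and reach~$n$. The words leading from $p$ to $q\ge p$ are the finite words
of the $k$-monomial $A_p^*a_{p+1}\cdots a_qA_q^\infty$. So in a path for
$u_0u_1\cdots$ we can replace each segment labeled $u_i$ by one labeled $v_i$
with the same endpoints.
\end{proof}

\subsection*{Algebra}
An \emph{ordered monoid} carries a partial order which is preserved by left and
right multiplication. By Lemma~\ref{lem:product}, the quotient
$N_k=\Gamma^*/{\equiv_k}$ is a finite monoid ordered by~$\preceq_k$. Let
$g_k:\Gamma^*\to N_k$ be the quotient map.

All homomorphisms will be onto finite monoids. Given $h:\Gamma^*\to M$, put
$[s]=h^{-1}(s)$. A pair $(s,e)\in M\times M$ is \emph{linked} if $se=s$ and
$e^2=e$. We say that $h$ \emph{recognizes} $L$ if, for each linked pair, the
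set $[s][e]^\omega$ is contained in $L$ or disjoint from~$L$. A word $\alpha$
has \emph{type} $(s,e,C)$ under $h$ if $(s,e)$ is linked and
\[
  \alpha=u_0u_1u_2\cdots\quad\text{with}\quad h(u_0)=s,\quad
  h(u_i)=e,\quad \alp(u_i)=C\quad\text{for all } i\ge1 .
\]
Then $C=\im(\alpha)$. Every word has at least one type. A finite word $u$ has
type $(h(u),1,\emptyset)$. For an infinite word, Ramsey's Theorem gives a
factorization in which all factors but the first have the same idempotent
image, and grouping consecutive factors achieves the rest.

The \emph{syntactic homomorphism} $\Gamma^*\to\Synt(L)$ identifies $u$ and $v$
if for all $x,y,z\in\Gamma^*$
\[
  xuyz^\omega\in L\Leftrightarrow xvyz^\omega\in L
  \qquad\text{and}\qquad
  x(uy)^\omega\in L\Leftrightarrow x(vy)^\omega\in L .
\]
If $L$ is regular, then $\Synt(L)$ is finite, and the syntactic homomorphism is
computable and recognizes~$L$, see~\cite{pp04,dk11}.

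Finally, $\Vtwo$ is the pseudovariety which Eilenberg's
correspondence~\cite{eil76} assigns to $\BS_2$ over finite words. Thus, given
$h:\Gamma^*\to M$, we have $M\in\Vtwo$ if and only if each $[s]$ is the set of
finite models of a $\BS_2$-sentence. By Proposition~\ref{prp:logic} this says
that, for some~$k$, each $[s]$ is a union of $\equiv_k$-classes. In other
words,
\begin{equation}\label{eq:V2}
  M\in\Vtwo\quad\Longleftrightarrow\quad
  h=\pi\circ g_k\ \text{ for some $k$ and some homomorphism $\pi:N_k\to M$.}
\end{equation}

\section{Alphabetic Topology}

A language is \emph{open} in the alphabetic topology if it is a union of sets
$wA^\infty$ with $w\in\Gamma^*$ and $A\subseteq\Gamma$. In particular,
monomials are open. For a homomorphism $h$ recognizing~$L$, the condition of
Kufleitner and Walter reads as follows.
\begin{itemize}[leftmargin=3em]
\item[(T)] Whenever $(s,e)$ and $(t,f)$ are linked pairs, the words
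$\hat e\in[e]$ and $\hat f\in[f]$ have the same alphabet~$C$, and
$s\,h(C^*)=t\,h(C^*)$, we have
$[s][e]^\omega\subseteq L\Leftrightarrow[t][f]^\omega\subseteq L$.
\end{itemize}
If (T) holds, then two words of types $(s,e,C)$ and $(t,f,C)$ with
$s\,h(C^*)=t\,h(C^*)$ are both in $L$ or both outside~$L$.

\begin{lemma}\label{lem:extremal}
If $L$ is recognized by $h$ and is a Boolean combination of open sets
$O_1,\ldots,O_n$, then \textup{(T)} holds.
\end{lemma}
\begin{proof}
Let $s,e,t,f,\hat e,\hat f,C$ be as in~(T). Among the words of
$[s]\hat e^\omega\cup[t]\hat f^\omega$, choose a word $\alpha$ which lies in as
many $O_i$ as possible. By symmetry, let $\alpha=u\hat e^\omega$ with
$u\in[s]$. If $\alpha\in wA^\infty$, then $C\subseteq A$ and
$u\hat e^mC^\infty\subseteq wA^\infty$ for all large~$m$. So we can fix $m$
such that every $O_i$ containing $\alpha$ contains $u\hat e^mC^\infty$. Take
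$v\in C^*$ with $s\,h(v)=t$. The word
\[
  \beta=u\hat e^mv\hat f^\omega\in[t]\hat f^\omega
\]
lies in every $O_i$ containing $\alpha$, and by maximality in no other. Hence
$\alpha\in L\Leftrightarrow\beta\in L$. Since $h$ recognizes $L$, this
is~(T).
\end{proof}

For the converse we need open sets which reveal something about types. Given a
homomorphism $g:\Gamma^*\to N$ onto a finite ordered monoid, its \emph{test
languages} are the finitely many sets
\[
  U(r,A)=\{w\in\Gamma^*\mid r\le g(w)\}\,A^\infty
  \qquad(r\in N,\ A\subseteq\Gamma).
\]

\begin{lemma}\label{lem:test}
Let $\alpha$ and $\beta$ have types $(s,e,C)$ and $(t,f,D)$ under~$g$. If the
test languages of $g$ do not separate $\alpha$ and $\beta$, then $C=D$ and
there are $x,y\in g(C^*)$ with $sx\le t$ and $ty\le s$.
\end{lemma}
\begin{proof}
A word $\gamma$ lies in $\bigcup_rU(r,A)=\Gamma^*A^\infty$ if and only if
$\im(\gamma)\subseteq A$. Thus $C=D$. Since $\alpha\in U(s,C)$, we have
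$\beta\in wC^\infty$ for some $w$ with $s\le g(w)$. Let
$\beta=v_0v_1\cdots$ be the factorization given by its type. For large $j$ we
have $v_0\cdots v_j=ww'$ with $w'\in C^*$, so $x=g(w')$ satisfies
$sx\le g(ww')=t$. Exchanging $\alpha$ and $\beta$ gives~$y$.
\end{proof}

When the order is equality, the two lemmas yield the topological theorem
of~\cite{kw15}. We record it as a by-product; it is not used later.

\begin{theorem}[{\cite[Theorem~3]{kw15}}]\label{thm:top}
A language $L$ recognized by $h:\Gamma^*\to M$ is a Boolean combination of open
sets if and only if \textup{(T)} holds. In that case the open sets can be
chosen regular.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:extremal}. Assume (T) and order $M$ by
equality. The test languages of $h$ are then the regular open sets
$[r]A^\infty$. If they do not separate two words, Lemma~\ref{lem:test} gives
$s\,h(C^*)=t\,h(C^*)$ for their types, so both words are in $L$ or neither is.
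\end{proof}

\section{The fragment $\BS_2$}

The sets $[r]A^\infty$ in the last proof have no evident definition in $\BS_2$.
We therefore use the test languages of $g_k$ instead. They only give
inequalities, but the next lemma turns these into an equation. It is the key
step of the proof.

\begin{lemma}\label{lem:key}
Let $(s,e)$ be a linked pair of $N_k$, let $e=g_k(z)$, and let $C=\alp(z)$. If
$t\in N_k$ and $x,y\in g_k(C^*)$ satisfy $sx\le t$ and $ty\le s$, then
$s=tye$.
\end{lemma}
\begin{proof}
We first recall why $z\preceq_k zwz$ for all $w\in C^*$, cf.~\cite{pw97}. A
$k$-monomial $P=A_0^*a_1\cdots a_nA_n^\infty$ containing $z$ also contains
$z^{k+1}$, because $e$ is idempotent. In a factorization of $z^{k+1}$ according
to~$P$, one of the $k+1$ copies of $z$ avoids the positions of
$a_1,\ldots,a_n$. This copy lies within the factor over some $A_i$, so
$C\subseteq A_i$, and replacing the copy by $zwz$ gives another word of~$P$.
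That word is $\equiv_k$-equivalent to $zwz$, whence $zwz\in P$.

In particular $e\le e\,xy\,e$, and therefore
\[
  s \;=\; se \;\le\; s\,e\,xy\,e \;=\; sx\,ye \;\le\; t\,ye \;\le\; se \;=\; s .
  \qedhere
\]
\end{proof}

\begin{proposition}\label{prp:sufficient}
Let $L$ be recognized by $h:\Gamma^*\to M$. If $M\in\Vtwo$ and \textup{(T)}
holds, then $L$ is a Boolean combination of monomials.
\end{proposition}
\begin{proof}
Write $h=\pi\circ g_k$ as in~\eqref{eq:V2}. The test languages of $g_k$ are
finite unions of monomials. Indeed, $\{w\mid u\preceq_k w\}$ consists of the
finite words in the intersection of all $k$-monomials containing~$u$. By
Proposition~\ref{prp:logic} it is a finite union of sets
$A_0^*a_1\cdots a_nA_n^*$, and
$A_n^*A^\infty=A^\infty\cup\bigcup_{a\in A_n}A_n^*aA^\infty$.

So it suffices to show $\alpha\in L\Leftrightarrow\beta\in L$ for words
$\alpha,\beta$ which these test languages do not separate. By
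Lemma~\ref{lem:test} they have types $(s,e,C)$ and $(t,f,C)$ under $g_k$, with
$sx\le t$ and $ty\le s$ for some $x,y\in g_k(C^*)$. Lemma~\ref{lem:key} gives
$s=tye$ and, symmetrically, $t=sxf$. Hence $s\,g_k(C^*)=t\,g_k(C^*)$.
Applying~$\pi$, we get the same relation between types of $\alpha$ and $\beta$
under~$h$, and (T) yields $\alpha\in L\Leftrightarrow\beta\in L$.
\end{proof}

The characterization of $\BS_2$ now follows.

\begin{theorem}[{\cite[Theorem~11]{kw15}}]\label{thm:main}
For a regular language $L\subseteq\Gamma^\infty$, the following assertions are
equivalent.
\begin{enumerate}
\item $L$ is a finite Boolean combination of monomials.
\item $L$ is definable in $\BS_2$.
\item $\Synt(L)\in\Vtwo$, and the syntactic homomorphism of $L$
satisfies~\textup{(T)}.
\end{enumerate}
\end{theorem}
\begin{proof}
``1 $\Leftrightarrow$ 2'': Take Boolean combinations in
Proposition~\ref{prp:logic}.

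``1 $\Rightarrow$ 3'': Monomials are open, so Lemma~\ref{lem:extremal}
gives~(T). Choose $k$ such that $L$ is a Boolean combination of $k$-monomials,
and let $u\equiv_k v$. By Lemma~\ref{lem:product}, the $k$-monomials separate
neither $xuyz^\omega$ from $xvyz^\omega$ nor $x(uy)^\omega$ from
$x(vy)^\omega$, for any $x,y,z\in\Gamma^*$. Hence $u$ and $v$ have the same
image in $\Synt(L)$, and $\Synt(L)\in\Vtwo$ by~\eqref{eq:V2}.

``3 $\Rightarrow$ 1'': Apply Proposition~\ref{prp:sufficient} to the syntactic
homomorphism.
\end{proof}

\begin{remark}
As in~\cite{kw15}, the third assertion is decidable. By~\cite{pz14} one can
decide whether a regular language of finite words is definable in $\BS_2$, and
doing so for each $[s]$ decides whether $\Synt(L)\in\Vtwo$. For~(T), compute
the finite set of pairs $(h(w),\alp(w))$, and test each inclusion
$[s][e]^\omega\subseteq L$ on a single word $u\hat e^\omega$. This also covers
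sentences interpreted over infinite words only, because $\Gamma^\omega$ is
definable in~$\BS_2$.
\end{remark}

\begin{example}
Lemma~\ref{lem:key} does not hold in arbitrary ordered monoids. Let
$\Gamma=C=\{a,b\}$ and consider the Brandt monoid $N=\{1,a,b,ab,ba,0\}$, where
$aba=a$, $bab=b$ and $aa=bb=0$. Let $0$ be the least element, and let the other
elements be pairwise incomparable. For $s=e=ab$, $t=ba$ and $x=y=0$ we have
$sx\le t$ and $ty\le s$, but $s\notin tN=\{b,ba,0\}$. The step which fails is
$e\le e\,xy\,e$.
\end{example}

\section{Summary and Open Problems}

Both characterizations of Kufleitner and Walter come from comparing two words
by the test languages of a finite ordered monoid. If the order is equality, one
obtains the Boolean closure of the alphabetic topology. If the order is given
by the $k$-monomials, one obtains $\BS_2$, and the only new ingredient is the
chain of inequalities in Lemma~\ref{lem:key}.

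Lemma~\ref{lem:test} holds for every finite ordered monoid, and the chain uses
no property of $N_k$ other than $e\le e\,xy\,e$. Inequalities of this shape
hold for polynomial closures in general~\cite{pw97}. It would be interesting to
know whether the argument extends to successor and modular predicates, which
are discussed in~\cite{kw15}, or to $\BS_3$, which is now known to be decidable
over finite words~\cite{pz26}. In each case one has to find the right
substitute for the alphabet~$C$.

\end{document}
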